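\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\dic{\mathrm{Dic}}
\newcommand\compsup{\rho_{\sup}}
\newcommand\compinf{\rho_{\inf}}

\title{Lempel-Ziv: the ``one-bit catastrophe''\\ in one act}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Lagarde and Perifel proved that one extra bit at the beginning of a word can
  ruin its compression by LZ'78. We give a short, deterministic and
  self-contained proof of their result, in both of its forms:
  \begin{itemize}
  \item For every large $n$ and every $l\in[(9\log n)^2,\sqrt n]$, some binary
    word $w$ of length $n$ has at most $\frac{3+\sqrt3}{2}\cdot\frac nl$
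    blocks, while $0w$ has at least $\frac1{54}\cdot\frac n{\sqrt l}$
    (Theorem~\ref{thm:finite});
  \item Some infinite binary word $w$ has upper compression ratio $0$, while
    $0w$ has lower compression ratio at least $1/228$
    (Theorem~\ref{thm:infinite}).
  \end{itemize}
  Both statements are slightly stronger than the original ones, and both come
  from the same construction.
\end{abstract}

\section{Introduction}

Give the same file to two copies of the compression algorithm LZ'78, but let
one of them read a stray bit first. One would expect two outputs of about the
same size. Yet the first may be a vanishing fraction of the file while the
second is a constant fraction of it. Whether this ``one-bit catastrophe'' could
occur was a question of Lutz and others (see for
instance~\cite{LathropStrauss}), which Lagarde and Perifel settled
in~\cite{LP}. The purpose of this paper is to give a simpler proof of their
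theorem.

\subsection*{Robustness of Ziv-Lempel algorithms}

LZ'78~\cite{LZ78} cuts a word $w$ into blocks, and the size of its output is
governed by their number $|\dic(w)|$. It is shown in~\cite{LP} that
$|\dic(0w)|\leq3\sqrt{|w|\cdot|\dic(w)|}$. The main result there is that this
bound is tight up to a constant for all values of $|\dic(w)|$ from
$\Theta(\sqrt{|w|})$ to $\Theta(|w|/\log^2|w|)$. The catastrophe on infinite
words is then obtained from the upper end of this range.

Akagi, Funakoshi and Inenaga~\cite{AFI} later studied the effect of one edit on
many compressors. For LZ'78 they give an explicit word whose number of blocks
is multiplied by $\Omega(|w|^{1/4})$ after an edit in its interior. Fujie,
Shibata, Nakashima and Inenaga~\cite{FSNI} obtain an additive increase of
$\Omega(|w|)$. Both examples use alphabets that grow with the word, and they do
not give the binary theorems of~\cite{LP}. The algorithm LZ'77, by contrast, is
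robust under one edit~\cite{AFI} or several~\cite{BHLZ}.

\subsection*{What is simplified}

The proof in~\cite{LP} starts from a family of random words $x$ and writes the
prefixes of each one in increasing order. The danger is that the parsing of
$0w$ keeps entering $x$ at the same position, and so learns $x$ as quickly as
the parsing of $w$ does. Two families of gadgets are inserted to prevent this,
whichever position is at fault. Most of the proof is then a case analysis of
the ways in which a block can overlap prefixes and gadgets.

We let \emph{both} parsings learn $x$, in step, and cause the damage afterwards
by writing $x0,x00,x000,\dots$ The only dangerous entry position is now $0$,
and the trailing zeroes alone keep the parsing of $0w$ away from it about a
third of the time at least. We also build $x$ from distinct words of a
synchronizing code, so that a long factor of $x$ reveals its own position. The
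probabilistic method, the de Bruijn-type properties, the gadget families and
the classification of junctions all disappear.

Several ideas are inherited from~\cite{LP}: the green and red parsings, the use
of many independent chains of prefixes, the adaptive construction, and above
all the double counting of prefixes in their Proposition~4.7, which reappears,
with a full proof, in our Section~\ref{sec:small}. The example of~\cite{AFI}
also has two phases: it lists the prefixes of a word with distinct letters and
then repeats prefixes of that word.

\subsection*{Organization of the paper}

Section~\ref{sec:notations} gives the definitions and states the two theorems.
Section~\ref{sec:construction} describes the construction and determines the
parsing of $w$. Section~\ref{sec:finite} counts the blocks of $0w$ and proves
the theorem on finite words. Section~\ref{sec:infinite} treats infinite words.

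\section{Lempel-Ziv parsing and results}
\label{sec:notations}

\subsection{Basic notations}

Words are over $\{0,1\}$ and logarithms are in base $2$. Positions are numbered
from $0$. We write $x[a..b]$ for the factor of $x$ from position $a$ to
position $b$ inclusive, and $x_{<n}$ for the prefix of length $n$. A word
\emph{contains} its factors.

\subsection{LZ'78}

The LZ'78 parser keeps a \emph{dictionary} and a \emph{buffer}, both initially
empty. It appends each letter it reads to the buffer. If the resulting word is
not in the dictionary, that word becomes a \emph{block}: it enters the
dictionary and the buffer is emptied. A finite word $w$ is thus cut into
\emph{pieces}, namely its blocks and possibly a non-empty final buffer. We will
constantly use two immediate facts:
\begin{itemize}
\item the blocks are distinct words;
\item every non-empty prefix of a piece is a block.
\end{itemize}
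The set of blocks of $w$ is $\dic(w)$, and the \emph{compression ratio} of $w$
is
\[
  \rho(w)=\frac{|\dic(w)|\log|\dic(w)|}{|w|}.
\]
For an infinite word $w$, the lower and upper limits of $\rho(w_{<n})$ are
written $\compinf(w)$ and $\compsup(w)$.

\subsection{Results}

\begin{theorem}\label{thm:finite}
  For every sufficiently large $n$ and every $l\in[(9\log n)^2,\sqrt n]$, there
  is a word $w$ of length $n$ such that
  \[
    |\dic(w)|\leq\frac{3+\sqrt3}{2}\cdot\frac nl
    \quad\text{and}\quad
    |\dic(0w)|\geq\frac1{54}\cdot\frac n{\sqrt l}.
  \]
\end{theorem}

This contains the main result of~\cite{LP} (Theorem~2.10 there), which gives
the same bounds for $l=l(n)\in[(90\log n)^2,\sqrt n]$ and infinitely many $n$.

\begin{theorem}\label{thm:infinite}
  There is an infinite word $w$ such that
  \[
    \compsup(w)=0\quad\text{and}\quad\compinf(0w)\geq\frac1{228}.
  \]
\end{theorem}

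The constant in~\cite[Theorem~2.6]{LP} is $1/6075$. No result of~\cite{LP} is
used below.

\subsection{Parsings of $w$ and $0w$}

The \emph{green} parser reads $w$ and the \emph{red} parser reads $0w$; their
blocks, pieces and buffers take the same colours. Once the red parser has
produced its first block $0$, we run the two side by side on the letters of
$w$. They therefore start in the same state, except that the word $0$ is
already in the red dictionary.

\section{Construction}
\label{sec:construction}

\subsection{Overview of the proof}

We use words $x$, called tracks, of length about $3h^2$, in which any $h$
consecutive letters determine their position. A \emph{lesson} puts $x$ in both
dictionaries. We then write \emph{passes} $x0,x00,\dots$, each of which is a
single green block.

If the red buffer is not empty when a pass begins, the red parser cannot use
the lesson. It has to learn $x$ again from other positions, and $h^2$ such
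passes are too few for that: each of them is cut into $\Omega(h)$ red blocks
(Proposition~\ref{prop:red}). If the red buffer is empty, the red parser reads
$x$ within one block. But it has missed earlier passes, so this block stops
short of the last zeroes, which usually remain in the buffer for the next pass
(Lemma~\ref{lem:passes}). Each track therefore gives $\Theta(h^4)$ letters,
$\Theta(h^2)$ green blocks and $\Omega(h^3)$ red blocks.

To give the lesson on the next track we need both buffers to be empty. We
obtain this by writing a single wrong letter in the middle of a pass.

\subsection{Labels and tracks}

Let $k\geq1$ and $h=4k+12$, so that $h\geq16$. A \emph{label} of order $k$ is
one of the $2^k$ words
\[
  110\,u\,110,\qquad u\in\{00,10\}^k.
\]
Its length is $h/2$. A \emph{track} of order $k$ is a word
\[
  x=1\,t_1t_2\cdots t_{6h},
\]
where the $t_i$ are distinct labels of order $k$. Thus $|x|=3h^2+1$ and $x$
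begins with $111$. Since a label starts every $h/2$ letters from position $1$
on, we have:
\begin{center}
  $(\star)$ Every factor of $x$ of length $h$ contains some $t_i$ followed by a
  letter.
\end{center}

\subsection{The algorithm}

Let $x_1,x_2,\dots$ be a finite or infinite sequence of tracks, possibly of
different orders, no two of which share a label. Let $h_j$ be the parameter $h$
of $x_j$. To \emph{give the lesson on $x_j$} is to write, shortest first, those
non-empty prefixes of $x_j$ that are not yet green blocks. We call them
\emph{lesson words}.

The word $w$ begins with the lesson on $x_1$ and an isolated letter $0$. It
continues with one \emph{round} for each track. With $x=x_j$ and $h=h_j$, round
$j$ is as follows.
\begin{enumerate}
\item Write the \emph{passes} $x0,x0^2,x0^3,\dots$ A pass is \emph{aligned} if
  the red buffer is empty just before it, and \emph{shifted} otherwise.
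\item If $x_{j+1}$ exists, interrupt the round once. Do so at the first moment,
  after the first pass, when a label of $x$ other than the last has just been
  written and the red buffer ends with this whole label. Write $0$, give the
  lesson on $x_{j+1}$, and start the abandoned pass again.
\item End the round after a pass as soon as $h^2$ passes have been shifted and
  the red buffer is non-empty.
\end{enumerate}
The abandoned prefix $y$ of $x$, with the $0$ after it, is the \emph{stub} of
the round. It does not count as a pass, but it is called aligned or shifted in
the same way. A round thus has the form
\[
  x0\cdot x0^2\cdots x0^{i-1}\cdot
  \underbrace{y0}_{\text{stub}}\cdot\,
  (\text{lesson on }x_{j+1})\cdot x0^{i}\cdot x0^{i+1}\cdots
\]
The lesson words, the isolated $0$, the passes and the stubs are the
\emph{items} of $w$.

\subsection{First properties}

We begin by checking that the code creates no accidental occurrences.

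\begin{lemma}\label{lem:code}
  In a track, and in the word obtained from $w$ by erasing the lessons, a label
  occurs only where it was written. The factor $111$ occurs only at the
  beginning of the track, or of a pass or stub, respectively.
\end{lemma}

\begin{proof}
  Call \emph{delimiters} the two factors $110$ of each written label. The
  maximal runs of ones have length $1$ inside the words $u$ and length $2$ in
  the delimiters, except for the run of length $3$ that begins a track, pass or
  stub. This locates $111$, and shows that $110$ occurs only as a delimiter.

  An occurrence of a label must therefore consist of two consecutive delimiters
  and the gap between them, this gap being non-empty and ending with $0$. The
  gap between two successive written labels is empty or of the form $0^i1$, so
  the two delimiters belong to the same written label.
\end{proof}

The next lemma ensures that every track has its lesson before its round.

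\begin{lemma}\label{lem:interruption}
  If $x_{j+1}$ exists, round $j$ is interrupted during one of its first $h_j^2$
  passes.
\end{lemma}

\begin{proof}
  Suppose not, and consider the copies of $x=x_j$ in passes $2,\dots,h^2$,
  where $h=h_j$. By~$(\star)$, no red piece covers $h$ letters of one of these
  copies. At least $|x|-2h$ letters of each copy are therefore covered by red
  blocks that are factors of $x$ of length less than $h$. These blocks are
  distinct and $x$ has at most $|x|$ factors of each length, so
  \[
    (h^2-1)(|x|-2h)\leq|x|\,\bigl(1+2+\dots+(h-1)\bigr)<|x|h^2/2.
  \]
  This is false, because $h^2-1>\frac34h^2$ and $|x|-2h>\frac34|x|$.
\end{proof}

We can now describe the green parsing, and the part of the red parsing that
follows it.

\begin{lemma}\label{lem:parsing}
  The following hold, each block being read at the place of the item.
  \begin{enumerate}
  \item[(a)] Every item is a green block.
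  \item[(b)] Every lesson word and every aligned stub is a red block.
  \item[(c)] An aligned pass $x0^i$ begins with the red block $x0^{i-d}$, where
    $d$ is the number of earlier shifted passes in its round.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction along $w$. The claims are clear for the first lesson and the
  isolated $0$, since $x_1$ begins with $1$. Suppose that they hold so far.
  Then no block crosses the boundary of a lesson word, so Lemma~\ref{lem:code}
  applies inside every block. In particular, a block of either colour that
  begins with $111$ is a lesson word, a stub, or a word $x_j0^e$ with $e\geq1$
  read at the beginning of a pass of round $j$.

  \emph{A pass $x0^i$.} The green blocks beginning with $x$ are
  $x,x0,\dots,x0^{i-1}$, which gives~(a). The red ones are $x$ and one for each
  earlier aligned pass of the round, that is, $x,x0,\dots,x0^{i-1-d}$. This
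  gives~(c).

  \emph{A stub $y0$, where $y$ ends with the label $t$.} Until now, $t$ was
  followed by $1$ wherever it did not end a lesson word, so no block contains
  $t0$. After $y$, the green buffer is $y$, since $y$ is a prefix of the block
  $x$. The red buffer ends with $t$, and equals $y$ if the stub is aligned. The
  letter $0$ therefore completes a block in both parsings.

  \emph{The lesson on $x_{j+1}$.} It follows a stub, so both buffers are empty.
  A block that is a prefix of $x_{j+1}$ must be an earlier lesson word. Indeed,
  $1$ and $11$ belong to the first lesson, and the other blocks beginning with
  $111$ contain a label of an earlier track. Hence the two dictionaries hold
  the same prefixes of $x_{j+1}$, and both parsers read each new prefix as one
  block.
\end{proof}

Part~(c) limits the number of aligned passes.

\begin{lemma}\label{lem:passes}
  Every round ends. A round with parameter $h$ has exactly $h^2$ shifted passes
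  and at most $2h^2+1$ aligned passes.
\end{lemma}

\begin{proof}
  The first pass of a round is shifted: in round $1$ because the isolated $0$
  stays in the red buffer, and in later rounds by Step~3. By Step~3 again,
  there are never more than $h^2$ shifted passes. Hence $1\leq d\leq h^2$ in
  Lemma~\ref{lem:parsing}(c).

  At most one aligned pass comes right after the lesson, and at most $h^2$ come
  right after a shifted pass. If one comes right after another aligned pass,
  then the last $d$ zeroes of that earlier pass were cut into red blocks. This
  uses up one of the words $0,0^2,\dots,0^{h^2}$, so it happens at most $h^2$
  times. The round is therefore finite, and it ends with $h^2$ shifted passes.
\end{proof}

The \emph{items of a track} $x$ are the words of the lesson on $x$, together
with the passes and the stub (if any) of its round.

\begin{corollary}\label{cor:green}
  A track with parameter $h$ has at most $6h^2+3$ items, of total length less
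  than $19h^4$. Leaving out the stub, their average length is at least $2h^2$.
\end{corollary}

\begin{proof}
  Apart from the stub, the lengths of these items are consecutive positive
  integers, the largest of which lies in $[4h^2+1,6h^2+2]$. This gives their
  number and their average. The stub is no longer than $x$, so the total length
  is at most $(3h^2+1)(6h^2+3)+(3h^2+1)$, which is less than $19h^4$ for
  $h\geq16$.
\end{proof}

\section{Finite words}
\label{sec:finite}

\subsection{Red blocks are small}
\label{sec:small}

In this subsection the sequence of tracks may still be finite or infinite. Fix
a round, with track $x$ and parameter $h$. Its \emph{shifted items} are its
shifted passes and its stub if that is shifted, so there are at most $h^2+1$ of
them. Call a red piece \emph{ordinary} if it does not begin with $111$. Every
non-empty prefix of an ordinary piece is an ordinary block.

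\begin{lemma}\label{lem:ordinary}
  Every red piece that meets a shifted item is ordinary. If an ordinary block
  contains a label $t$ of $x$, this occurrence of $t$ lies in a shifted item.
  In particular, at most $h^2+1$ ordinary blocks contain $t$.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:code} and~\ref{lem:parsing}, the red pieces beginning with
  $111$ are the lesson words of length at least $3$ and the first blocks of the
  aligned passes and stubs. Each of them stays inside its item and covers all
  the labels of that item. The remaining occurrences of $t$ inside blocks are
  in the shifted items of the round, at most one in each.
\end{proof}

We now show that few red blocks can start at a given position. Otherwise many
would end just before it, and too many of their prefixes would contain the same
label.

\begin{lemma}\label{lem:starts}
  Let $2h\leq a<|x|$. Fewer than $3h$ red blocks start at position $a$ of a
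  shifted item.
\end{lemma}

\begin{proof}
  We count instead the red blocks that immediately precede them. These are
  distinct and ordinary. Those of length at most $2h$ are suffixes of $x_{<a}$,
  so there are at most $2h$ of them.

  Let $M$ be the number of the others, which all end with $x[a-2h..a-1]$.
  By~$(\star)$, the factor $x[a-2h..a-h-1]$ contains a label $t$. Deleting the
  last $e$ letters of one of these $M$ blocks, for $0\leq e\leq h$, gives an
  ordinary block containing $t$. The $M(h+1)$ words so obtained are distinct:
  since $t$ occurs only once in $x$, the number of letters after the last
  occurrence of $t$ determines $e$, and the deleted letters are then
  $x[a-e..a-1]$. Lemma~\ref{lem:ordinary} gives $M(h+1)\leq h^2+1$, hence
  $M<h$.
\end{proof}

\begin{proposition}\label{prop:red}
  A round with parameter $h$ contains at least $h^3/3$ red blocks.
\end{proposition}

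\begin{proof}
  Consider the copy of $x$ in a shifted pass, and a red piece covering
  $s\geq h$ of its letters. The prefixes of this piece that end at the $h$-th,
  \dots, $s$-th of these letters are $s-h+1$ ordinary blocks. By~$(\star)$ they
  contain a common label $t$ of $x$. This gives two bounds.
  \begin{itemize}
  \item In all cases $s\leq h^2+h$, by Lemma~\ref{lem:ordinary}.
  \item If the piece starts at a position $a\geq2h$ of this copy, then $s<4h$.
    Indeed, each of these blocks has its occurrence of $t$ in a shifted item, at
    the position that $t$ has in $x$. It therefore starts at position $a$ of
    that item, and Lemma~\ref{lem:starts} gives $s-h+1<3h$.
  \end{itemize}
  By the first bound, the piece covering position $2h-1$ leaves at least
  $2h^2-3h$ letters of $x$ to its right. By the second, these letters are
  shared among at least $h/2-3/4$ pieces. All of them except perhaps the last
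  are blocks lying inside the pass. Each of the $h^2$ shifted passes thus
  contains at least $h/2-7/4\geq h/3$ red blocks.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $h$ be the largest multiple of $4$ not exceeding $\sqrt{2l}/3$, and set
  \[
    k=\frac h4-3,\qquad N=\Bigl\lfloor\frac n{19h^4}\Bigr\rfloor.
  \]
  Since $19h^4\leq\frac{76}{81}l^2\leq n$, we have $N\geq1$ and hence
  $N\geq n/(38h^4)$. Since $l\geq(9\log n)^2$, we have
  $k\geq\frac{3\sqrt2}{4}\log n-4\geq\log n$ for large $n$. There are thus
  $2^k\geq n\geq6hN$ labels of order $k$, enough for $N$ tracks with no label
  in common.

  Run the algorithm on these tracks. By Corollary~\ref{cor:green}, its output
  has length at most $19h^4N\leq n$. Extend it by continuing the sequence of
  passes $x_N0^i$, and let $w$ be the prefix of length $n$ of the result.

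  Extending a word destroys none of its blocks, so Proposition~\ref{prop:red}
  gives
  \[
    |\dic(0w)|\geq\frac{Nh^3}{3}\geq\frac n{114h}
    \geq\frac{n}{38\sqrt2\sqrt l}\geq\frac1{54}\cdot\frac n{\sqrt l}.
  \]

  Each additional complete pass is one green block, of length more than $2h^2$,
  and a truncated pass creates none. By Lemma~\ref{lem:parsing}(a) and
  Corollary~\ref{cor:green}, the green blocks other than the isolated $0$ and
  the $N-1$ stubs have average length at least $2h^2$. As $n\to\infty$ we have
  $h^2\sim2l/9$, uniformly in $l$, so for large $n$
  \[
    |\dic(w)|\leq\frac n{2h^2}+N=\Bigl(\frac94+o(1)\Bigr)\frac nl
    \leq\frac{3+\sqrt3}{2}\cdot\frac nl.\qedhere
  \]
\end{proof}

\section{Infinite words}
\label{sec:infinite}

The algorithm accepts tracks of different orders, so it only remains to give it
an infinite sequence.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
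  For $k=1,2,\dots$ in turn, form $\lfloor2^k/(24k+72)\rfloor$ tracks from the
  labels of order $k$, using no label twice. Let $w$ be the word built from the
  resulting sequence $x_1,x_2,\dots$ If $x_j$ has order $k$, then
  \[
    \Bigl\lfloor\frac{2^{k-1}}{24k+48}\Bigr\rfloor\leq j\leq2^{k+1}.
  \]
  Hence $h_j\sim4\log j$, and $\sum_{i\leq j}h_i^r\sim j(4\log j)^r$ for each
  fixed $r>0$.

  Suppose that $w_{<n}$ ends in round $j$. It contains the first $j-1$ rounds,
  and round $i$ has at least $h_i^2$ passes of length more than $3h_i^2$. Apart
  from the isolated $0$, it meets only items of $x_1,\dots,x_{j+1}$. By
  Corollary~\ref{cor:green},
  \[
    (3-o(1))\,j(4\log j)^4\leq n\leq(19+o(1))\,j(4\log j)^4
  \]
  and $|\dic(w_{<n})|=O(j\log^2j)$. It follows that
  $\rho(w_{<n})=O(1/\log j)$, so $\compsup(w)=0$.

  On the other hand, Proposition~\ref{prop:red} gives
  $|\dic(0w_{<n})|\geq(\frac13-o(1))\,j(4\log j)^3$. For large $j$ the
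  logarithm of this number exceeds $\log j$, and so
  \[
    \rho(0w_{<n})\geq(1-o(1))\,
    \frac{j(4\log j)^3\log j}{3\cdot19\,j(4\log j)^4}
    =\frac{1-o(1)}{228}.\qedhere
  \]
\end{proof}

\section{Future work}

Two questions of~\cite{LP} are not answered here. The first is whether one can
have $\compsup(w)=0$ and $\compinf(0w)=1$. Our constants can certainly be
improved, but the lessons occupy a constant fraction of $w$ and the labels are
redundant, so tuning alone will not reach $1$. The second is whether a
catastrophe already occurs for the plain concatenation of the prefixes of a de
Bruijn word or of a random word. Our construction still consults the red parser
to make two decisions in each round: when to interrupt it and when to end it.

\end{document}
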